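\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\KL}{\mathcal{D}_{\rm KL}}

\begin{document}

\title{Optimal swift equilibration by resetting in a V-shaped potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poissonian resetting at rate $\lambda$ brings a Brownian particle to the equilibrium state of a V-shaped potential with an error that decays as $e^{-\lambda t}$. We show that this is not the fastest route, and we find the speed limit for all resetting protocols that do not measure the position. The smallest total-variation error after a time $t$ is $\exp\{-\frac{\pi}{2}[\lambda t+\zeta(2\lambda t)^{1/3}]+O(\ln\lambda t)\}$, where $-\zeta$ is the first zero of the Airy function. An explicit protocol attains this limit with a single reset, at a random instant determined by the zeros of a Bessel function of imaginary order. It also improves the decay rate of the Kullback-Leibler divergence, and a smoothed version has an entropic cost that grows at most logarithmically with the duration. The construction extends to smooth anharmonic potentials without feedback.
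\end{abstract}

\maketitle

Swift state-to-state transformations bring a thermal system to a prescribed equilibrium sooner than it would relax on its own \cite{review}. For a Brownian particle they are usually built by reshaping the trap in time \cite{martinez}. This is possible between arbitrary states, provided that arbitrary time-dependent potentials can be generated \cite{plata}.

Stochastic resetting (SR) \cite{evans,evansreview} requires only the ability to return the particle to one point, and it has been realized with optical traps \cite{tal,besga}. Goerlich, Keidar and Roichman \cite{gkr} used it to connect two V-shaped potentials. They switch the trap off, apply Poissonian SR at the rate whose steady state equals the target Boltzmann distribution, and then switch the final trap on. Their simulations show a relaxation about $3.5$ times shorter than after a quench, with no measurement of the position.

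Later work has studied relaxation under Poissonian SR in a harmonic trap \cite{sherf}, transient SR in open quantum systems \cite{solanki}, and the optimal implementation of an individual reset \cite{goerlich26}. Time-dependent and non-Poissonian resetting \cite{pal,eule} and resetting with feedback \cite{roldan,debruyne} are also well developed. To our knowledge, it has remained unknown whether the rate obtained in Ref.~\cite{gkr} can be improved without feedback, and what limits it.

Here we answer both questions. The best decay rate is exactly $\pi/2$ times the Poissonian one. We prove this with an explicit protocol and a matching lower bound, which together fix the minimal duration up to an additive logarithm. All results are analytical, and the proofs are given in the appendices.

\textit{Resetting protocols as age distributions - }
A particle with diffusion coefficient $D$ starts at equilibrium in the potential $b_i|x|$, at inverse temperature $\beta$. The target is the equilibrium in $b_f|x|$. These two states coincide with the steady states of free diffusion under Poissonian SR at the rates $\lambda_{i,f}=D(\beta b_{i,f})^2$. We measure time in units of $1/\lambda_f$, length in units of $1/(\beta b_f)$ and entropy in units of $k_B$. We assume that $r=\lambda_i/\lambda_f\neq1$. With the free propagator $G_a(x)=(4\pi a)^{-1/2}e^{-x^2/4a}$, the two states are
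\begin{align}
P_f(x)&=\tfrac12e^{-|x|}=\int_0^\infty e^{-a}G_a(x)\,da,\label{eq:Pf}\\
P_i(x)&=\tfrac{\sqrt r}{2}e^{-\sqrt r|x|}=\int_0^\infty re^{-ra}G_a(x)\,da.\label{eq:Pi}
\end{align}

During a \emph{feedback-free protocol} of duration $T$, the potential is off and the particle is reset to the origin at random times. These times may have any joint law that is independent of the initial position and of the thermal noise. The class contains all time-dependent rates and all renewal protocols. The final state depends only on the \emph{age} $a$, which is the time elapsed since the last reset:
\begin{equation}
\rho_T=p\,P_i*G_T+\int_{[0,T]}G_a\,\mu(da).
\label{eq:class}
\end{equation}
Here $p$ is the probability of no reset and $\mu$ is a positive measure of mass $1-p$. We quantify the error by the total-variation distance $\varepsilon=\frac12\|\rho_T-P_f\|_1$, which is the largest error in the probability of any event. Its infimum over all feedback-free protocols is denoted $\varepsilon_*(T)$.

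The protocol of Ref.~\cite{gkr} has $\mu(da)=e^{-a}da$ and $p=e^{-T}$, so that
\begin{equation}
\rho_T-P_f=e^{-T}(P_i-P_f)*G_T.
\label{eq:poisson}
\end{equation}
Hence $\varepsilon\le e^{-T}$. Testing Eq.~(\ref{eq:poisson}) against $\cos(x/\sqrt T)$ gives $\varepsilon\ge c\,e^{-T}/T$ for $T\ge1$, with $c>0$ depending on $r$. The Poissonian decay rate is therefore exactly $1$. This error comes from the ages $a>T$ in Eq.~(\ref{eq:Pf}), which no reset can supply. However, $G_a$ is analytic in $a$, and the missing ages can be imitated by redistributing weight among the available ones.

\textit{A protocol with a single reset - }
Let $K=K_{i\nu}$ be the modified Bessel function of the second kind of imaginary order, with $\nu>0$. Its positive zeros $y_1>y_2>\dots$ accumulate geometrically at the origin. We choose $\nu=\nu(T)$ so that $y_1=T/2$. Appendix~\ref{app:zeros} shows that this is possible, that $2\nu>T$, and that
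\begin{equation}
2\nu(T)=T+\zeta\,(2T)^{1/3}+O(T^{-1/3}),
\label{eq:nu}
\end{equation}
where $-\zeta=-2.338\ldots$ is the first zero of the Airy function. We define the ages and probabilities
\begin{equation}
a_j=2y_j,\qquad p_j\propto\frac{e^{-2y_j}}{y_jK'(y_j)^2},\qquad\sum_jp_j=1.
\label{eq:protocol}
\end{equation}
The protocol has three steps: \textit{(i)} draw $j$ with probability $p_j$ and switch off the initial trap; \textit{(ii)} reset the particle once, at time $T-a_j$; \textit{(iii)} switch on the final trap at time $T$. As for Poissonian SR, the final state includes the average over the random schedule.

For every $T\ge1$ and every initial state, this protocol has an error
\begin{equation}
\varepsilon\le\frac{70\,(\nu^2+1/4)}{\cosh\pi\nu},\qquad\nu=\nu(T).
\label{eq:upper}
\end{equation}
The proof (Appendix~\ref{app:upper}) rests on a quadrature formula with nodes $y_j$, positive weights, and a remainder proportional to $1/\cosh\pi\nu$. It is an analogue of the formulas at the zeros of the Bessel function $J$ \cite{frappier,ogata}. Polyanskiy and Wu \cite{pw} observed, in a related approximation problem for the Gaussian law, that quadrature can outperform truncation. Exponential sums for $1/(1+s)$, which is the Fourier transform of $P_f$ at wave number $\sqrt s$, have been studied with the aim of using few terms \cite{braess,plonka}. In our problem the number of terms is free, while the largest exponent is bounded by $T$ and the weights must be positive.

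\textit{Speed limit - }
No feedback-free protocol does substantially better. For each $r\ne1$ there is a constant $T_0$ such that, for all sufficiently large $T$,
\begin{equation}
\varepsilon_*(T)\ge\frac{\pi^2}{4\cosh[\pi\nu(T+T_0)]}.
\label{eq:lower}
\end{equation}
To prove this (Appendix~\ref{app:lower}), we construct a bounded observable whose mean is nonnegative in every state of the form (\ref{eq:class}) but negative in the target state.

Equations~(\ref{eq:nu}), (\ref{eq:upper}) and (\ref{eq:lower}) give our main result:
\begin{equation}
\ln\varepsilon_*(T)=-\frac\pi2\Big[T+\zeta\,(2T)^{1/3}\Big]+O(\ln T).
\label{eq:main}
\end{equation}
It holds for every compression and every expansion, and the protocol (\ref{eq:protocol}) attains it. In physical units, the shortest time $t_{\min}$ in which an error $e^{-\Lambda}$ can be reached obeys
\begin{equation}
\lambda_ft_{\min}=\frac{2\Lambda}{\pi}-\zeta\Big(\frac{4\Lambda}{\pi}\Big)^{1/3}+O(\ln\Lambda),
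\end{equation}
whereas Poissonian SR needs $\lambda_ft=\Lambda+O(\ln\Lambda)$. The optimal rate $\pi\lambda_f/2$ is $2\pi$ times the spectral gap $\lambda_f/4$ of diffusion in the target potential.

\textit{Relative entropy and thermodynamic cost - }
Reference~\cite{gkr} measures relaxation by the Kullback-Leibler divergence $\KL=\int\rho_T\ln(\rho_T/P_f)\,dx$. The new protocol is faster by this measure too. For large $T$, we show in Appendix~\ref{app:KL} that
\begin{align}
\KL&\ge c\,T^{-1}e^{-3T/2}&&\text{(Poissonian SR)},\label{eq:KLP}\\
\KL&\le C\,T^4e^{-2\theta_0T}&&\text{(single reset)},\label{eq:KLB}
\end{align}
where $2\theta_0=2\arcsin(3/4)=1.696\ldots$ and $c,C$ are positive constants.

The protocol also uses fewer resets. Poissonian SR performs $T$ of them on average, and the time they take must be deducted from its gain \cite{gkr}. With one reset of fixed duration, that duration is added to $T$ only once.

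Sharp timing is not required. Smoothing the schedule over one unit of time lengthens the protocol by one unit and increases neither $\varepsilon$ nor $\KL$ (Appendix~\ref{app:thermo}). We evaluate the cost of the smoothed protocol as in Refs.~\cite{gkr,fuchs}, through $\Delta S_{\rm tot}=\Delta S_{\rm sys}-\Delta S_{\rm rst}$. Here $\Delta S_{\rm sys}$ is the change of the Gibbs entropy, and $\Delta S_{\rm rst}$ is the mean change of stochastic entropy during resets. We find
\begin{equation}
\Delta S_{\rm tot}\le\tfrac12\ln T+O(1),
\label{eq:cost}
\end{equation}
while Poissonian SR has $\Delta S_{\rm tot}\simeq T$. At high accuracy, the shorter protocol is thus also the cheaper one. For both protocols, this accounting leaves out the device that generates and stores the schedule.

\textit{Other target states - }
The extensions to other potentials suggested in Ref.~\cite{gkr} rely on feedback. Our construction reaches a family of smooth traps without it. Consider $\beta V=\sqrt{x^2+x_0^2}$, which is harmonic near the center and linear far from it. Equation~(\ref{eq:Pf}) gives
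\begin{equation}
\tfrac12e^{-\sqrt{x^2+x_0^2}}=\int_0^\infty e^{-a}e^{-x_0^2/4a}G_a(x)\,da.
\end{equation}
It is therefore enough to multiply each $p_j$ by $e^{-x_0^2/4a_j}$ and normalize. The bound (\ref{eq:upper}) then holds with an extra factor $1/Z$, where $Z=\int_0^\infty e^{-a-x_0^2/4a}da$.

The schedule (\ref{eq:protocol}) also applies to any reversible dynamics, in any dimension. If the generator $\mathcal L\le0$ is self-adjoint, then in operator norm
\begin{equation}
\Big\|\sum_jp_je^{a_j\mathcal L}-(1-\mathcal L)^{-1}\Big\|\le\frac{78\,(\nu^2+1/4)}{\cosh\pi\nu}.
\label{eq:operator}
\end{equation}
The resolvent maps the resetting distribution to the steady state of Poissonian SR. A single reset thus prepares this non-equilibrium state at a rate of at least $\pi/2$, whenever the resetting distribution lies in the Hilbert space on which $\mathcal L$ acts. Both extensions are proved at the end of Appendix~\ref{app:upper}.

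\textit{Conclusions - }
We have determined how fast resetting without feedback can connect two V-shaped equilibria. The limiting rate is $\pi\lambda_f/2$, the first correction is set by the Airy function, and one reset suffices to attain both.

The absence of feedback is essential to the limit. For $r<1$, set $\alpha(t)=(1/r-2t)^{-1/2}$. Substitution into the Fokker-Planck equation shows that the position-dependent rate $\alpha^3|x|$ carries the particle through the states $\frac\alpha2e^{-\alpha|x|}$. It reaches $P_f$ exactly at $t=(1/r-1)/2$, but only by monitoring the position continuously.

Some questions remain. Our two bounds differ by a factor of order $T^2$, and their constants are not optimized, so they do not quantify the gain at the moderate accuracy of the simulations in Ref.~\cite{gkr}. We have not found the best decay rate of $\KL$: Eq.~(\ref{eq:KLB}) and Pinsker's inequality place it between $2\theta_0$ and $\pi$. Nor do we claim that the cost (\ref{eq:cost}) is minimal.

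\appendix

\section{Zeros of the Bessel function}
\label{app:zeros}

We write $L=(I_{i\nu}+I_{-i\nu})/2$ and $A=\nu^2+1/4$. Both $K$ and $L$ are real for $y>0$, and both solve
\begin{equation}
(y\partial_y)^2v+(\nu^2-y^2)v=0.
\label{eq:ode}
\end{equation}
We use the following standard facts (Ref.~\cite{dlmf}, Secs.~10.28, 10.34, 10.40 and 10.45). First,
\begin{gather}
KL'-K'L=1/y,\label{eq:wronski}\\
K(e^{-i\pi}y)=\cosh(\pi\nu)K(y)+i\pi L(y).\label{eq:cont}
\end{gather}
Second, as $y\to0$ with $|\arg y|\le\pi$,
\begin{equation}
K\simeq-\sqrt{\frac{\pi}{\nu\sinh\pi\nu}}\sin\chi,\quad
L\simeq\sqrt{\frac{\sinh\pi\nu}{\pi\nu}}\cos\chi,
\label{eq:small}
\end{equation}
where $\chi=\nu\ln(y/2)-\arg\Gamma(1+i\nu)$. The errors are $O(y^2)$, also after applying $y\partial_y$. Third, Olver's error bound states that
\begin{equation}
K(y)=\sqrt{\frac{\pi}{2y}}\,e^{-y}(1+\mathcal R),\qquad|\mathcal R|\le\xi e^{\xi},
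\label{eq:olver}
\end{equation}
with $\xi=A/|y|$ for $|\arg y|\le\pi/2$, and $\xi=\pi A/(2|y|)$ for $\pi/2\le|\arg y|\le\pi$.

The location of the zeros is classical \cite{ferreira,dunster}, and we give short proofs of what we need. Suppose that $K(y_0)=0$ with $|\arg y_0|<\pi/2$. The function $v(s)=K(y_0e^s)$ vanishes at $s=0$, decays as $s\to\infty$, and solves
\begin{equation}
-v''+y_0^2e^{2s}v=\nu^2v.
\label{eq:schr}
\end{equation}
Multiplying by $\bar v$ and integrating over $s>0$ shows that $y_0^2$ is real and smaller than $\nu^2$. Hence $0<y_0<\nu$. There are no zeros on the imaginary axis either, because $K(i\eta)$ and its complex conjugate $K(-i\eta)$ are independent solutions of one second-order equation in $\eta$. All zeros are simple, by Eq.~(\ref{eq:wronski}).

Given $T>0$, let $\nu(T)^2$ be the ground-state energy of Eq.~(\ref{eq:schr}) on $s>0$, with $y_0=T/2$ and $v(0)=0$. The ground state has no nodes, so $T/2$ is the largest zero of $K_{i\nu(T)}$. Since $e^{2s}\ge1+2s$, comparison with the linear potential gives
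\begin{equation}
\nu^2\ge\frac{T^2}{4}+\zeta\Big(\frac{T^2}{2}\Big)^{2/3}.
\label{eq:nulower}
\end{equation}
In particular $\nu\ge1$ for $T\ge1$. The trial function $\mathrm{Ai}[(T^2/2)^{1/3}s-\zeta]$ has an energy that exceeds the right-hand side by $\frac14T^2\langle e^{2s}-1-2s\rangle=O(T^{2/3})$. Taking the square root gives Eq.~(\ref{eq:nu}).

\section{Quadrature formula and error of the protocol}
\label{app:upper}

\textbf{Quadrature formula - }
Define
\begin{equation}
\Psi(y)=\frac{K(e^{-i\pi}y)}{\cosh(\pi\nu)K(y)},\quad
w_j=\frac{\pi^2/\cosh\pi\nu}{y_jK'(y_j)^2}.
\end{equation}
Let $\varphi$ be analytic for $\re y>0$ and continuous up to the imaginary axis away from $0$. Assume that it is real for $y>0$, and that $\varphi=O(|y|^{-1/2})$ as $y\to0$. For $Y>y_1$, let $\Gamma_Y$ be the path from $0$ to $iY$ along the imaginary axis, and then to $Y$ along the circle $|y|=Y$. We claim that
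\begin{equation}
\int_0^Y\varphi\,dy-\sum_jw_j\varphi(y_j)=\re\int_{\Gamma_Y}\varphi\Psi\,dy.
\label{eq:quad}
\end{equation}

By Appendix~\ref{app:zeros}, the only poles of $\Psi$ in the closed first quadrant, away from $0$, are the $y_j$. On the real axis, Eq.~(\ref{eq:cont}) gives $\re\Psi=1$. Equation~(\ref{eq:wronski}) gives $L(y_j)=-1/[y_jK'(y_j)]$, so the residue of $\Psi$ at $y_j$ is $-iw_j/\pi$. We deform $\Gamma_Y$ onto the real axis, passing above the poles. Each pole contributes $-i\pi$ times the residue of $\varphi\Psi$, that is, $-w_j\varphi(y_j)$. The real part of the remaining principal value is $\int\varphi\,dy$.

To treat the origin, we cut it out by quarter circles with radii tending to zero, chosen so that $\re\chi\in\pi/2+\pi\mathbb Z$. On these arcs $|\sin\chi|\ge1$, so $\Psi$ is bounded by Eq.~(\ref{eq:small}), and their contribution vanishes in the limit. This proves Eq.~(\ref{eq:quad}).

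\textbf{Size of the remainder - }
Let $\nu\ge1$ and $Y=4A$. On the imaginary axis, $|\Psi|=1/\cosh\pi\nu$ exactly. On the arc, Eq.~(\ref{eq:olver}) gives $|\mathcal R|\le0.59$ in the numerator of $\Psi$ and $|\mathcal R|\le0.33$ in the denominator. Hence $|e^{-2y}\Psi|\le2.4/\cosh\pi\nu$ on the arc.

Set $q_j=2w_je^{-a_j}$ and $M=\sum_jq_j$, so that $p_j=q_j/M$. For a function $u$ of the age, define the error
\begin{equation}
E[u]=\sum_jq_ju(a_j)-\int_0^\infty e^{-a}u(a)\,da.
\end{equation}
We apply Eq.~(\ref{eq:quad}) to $\varphi(y)=2e^{-2y}u(2y)$, with $u$ analytic and real on the real axis. If $|u|\le1$ for $\re a\ge0$, then
\begin{equation}
|E[u]|\le\frac{2Y(1+1.2\pi)}{\cosh\pi\nu}+e^{-2Y}\le\frac{39A}{\cosh\pi\nu}.
\label{eq:E1}
\end{equation}
If instead $|u|\le(4\pi|a|)^{-1/2}$ for $\re a\ge0$, then
\begin{equation}
|E[u]|\le\frac{(2+1.2\pi)\sqrt Y}{\sqrt{2\pi}\cosh\pi\nu}+e^{-2Y}\le\frac{4.7\sqrt A}{\cosh\pi\nu}.
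\label{eq:E2}
\end{equation}

\textbf{Total variation - }
Let $f=\sum_jq_jG_{a_j}$, so that $\rho_T=f/M$. Equation~(\ref{eq:E1}) with $u=1$ bounds $|M-1|$. Equation~(\ref{eq:E2}) with $u(a)=G_a(x)$ bounds $|f(x)-P_f(x)|$, uniformly in $x$. Moreover,
\begin{equation}
\varepsilon=\int\Big(P_f-\frac fM\Big)_+dx\le\int(P_f-f)_+\,dx+(M-1)_+.
\end{equation}
We use the uniform bound for $|x|\le\pi\nu$. The remaining region has probability $e^{-\pi\nu}$ under $P_f$. Therefore
\begin{equation}
\varepsilon\le\frac{9.4\pi\nu\sqrt A+1+39A}{\cosh\pi\nu}\le\frac{70A}{\cosh\pi\nu},
\end{equation}
which is Eq.~(\ref{eq:upper}).

\textbf{Extensions - }
For the smooth trap, multiply both choices of $u$ by $e^{-x_0^2/4a}$, whose modulus is at most $1$ for $\re a\ge0$. The unnormalized target is bounded by $P_f$, so the same estimates hold, each divided by $Z$. For Eq.~(\ref{eq:operator}), apply Eq.~(\ref{eq:E1}) to $u=e^{-sa}$ with $s\ge0$. Replacing $q_j$ by $p_j$ adds at most $|M-1|$ to the error, and the spectral theorem concludes the proof.

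\section{Proof of the speed limit}
\label{app:lower}

The argument is of Chebyshev-Markov type \cite{krein}: the test function vanishes at every quadrature node but one. Let $\omega=2(1-r)$, so that $\omega<2$ and $\omega\neq0$. We set
\begin{equation}
(h,H)=\begin{cases}(1,\;2/|\omega|),&\omega<0,\\(384/\omega^2,\;0),&\omega>0,\end{cases}
\end{equation}
and $T_0=2(1+h+H)$. In this appendix $\nu=\nu(T+T_0)$, so that $y_1=T/2+1+h+H$. We write $t=y-y_1$, $\ell=y_1/h$ and $g=K(y)/t$. We take $T$ large enough that $y_1\ge3$ and $\ell\ge h$, and define
\begin{align}
\varphi(y)&=g^2\,(t+h)(t-\ell)\nonumber\\
&=K^2+(h-\ell)Kg-y_1g^2,\label{eq:phi}\\
u(a)&=e^a\varphi(1+a/2).
\end{align}
The function $\varphi$ is nonnegative outside the interval $-h<t<\ell$. In particular, $u\ge0$ on $[0,T]$.

\textbf{A bounded observable - }
For a function $U(a)=\int_0^\infty e^{-sa}m(ds)$, let $\|U\|$ be the total variation of the signed measure $m$. This norm is submultiplicative. The standard integral representation of $K$ is
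\begin{equation}
K(y)=\int_1^\infty e^{-yz}\kappa(z)\,dz,\quad\kappa(z)=\frac{\cos(\nu\,\mathrm{arccosh}\,z)}{\sqrt{z^2-1}}.
\end{equation}
It gives $\|e^{a/2}K(1+a/2)\|\le\int_1^\infty e^{-z}|\kappa|\,dz\le K_0(1)<1/2$.

Because $K(y_1)=0$, the function $g$ has the same representation with $\kappa$ replaced by $-\int_z^\infty e^{-y_1(z'-z)}\kappa(z')\,dz'$, as one checks by exchanging the integrals. The corresponding norm is at most $K_0(1)/(y_1-1)$. Equation~(\ref{eq:phi}) then gives
\begin{equation}
\|u\|\le\frac14\Big[1+\frac{y_1}{y_1-1}+\frac{y_1}{(y_1-1)^2}\Big]\le1.
\end{equation}
With $m$ the measure representing $u$, the observable $\psi(x)=\int\cos(\sqrt s\,x)\,m(ds)$ therefore satisfies
\begin{equation}
|\psi|\le1,\qquad\int\psi\,G_a\,dx=u(a).
\label{eq:psi}
\end{equation}

\textbf{Its mean in the target state - }
Write $\varphi=K^2R$, with $R=1+(h-\ell)/t-y_1/t^2$. We apply Eq.~(\ref{eq:quad}) and let $Y\to\infty$. Only the node $y_1$ contributes to the sum, and $w_1\varphi(y_1)=-\pi^2/\cosh\pi\nu$. On the arc, $K(y)K(e^{-i\pi}y)\simeq i\pi/(2y)$ and $R\to1$, so the arc contributes $\pi^2/(4\cosh\pi\nu)$. Thus
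\begin{multline}
\cosh(\pi\nu)\int_0^\infty\varphi\,dy=-\frac{3\pi^2}{4}\\
+\int_0^\infty|K(i\eta)|^2\re[iR(i\eta)]\,d\eta,
\label{eq:meanphi}
\end{multline}
where
\begin{equation}
\re[iR(i\eta)]=-\frac{(\ell-h)\eta}{\eta^2+y_1^2}+\frac{2y_1^2\eta}{(\eta^2+y_1^2)^2}.
\label{eq:ReR}
\end{equation}
The function $v=\sqrt\eta\,K(i\eta)$ solves $v''+\Omega v=0$ with $\Omega=1+A/\eta^2$. Since $\Omega$ decreases, $|v|^2+|v'|^2/\Omega$ increases, and its limit at infinity is $\pi$. Hence $|K(i\eta)|^2\le\pi/\eta$. The first term in Eq.~(\ref{eq:ReR}) is nonpositive, so the last integral in Eq.~(\ref{eq:meanphi}) is at most $\pi^2/(2y_1)\le\pi^2/2$. Using Eqs.~(\ref{eq:Pf}) and (\ref{eq:psi}), and $\varphi\ge0$ on $(0,1]$, we obtain
\begin{equation}
\int\psi P_f\,dx=2\int_1^\infty\varphi\,dy\le-\frac{\pi^2}{2\cosh\pi\nu}.
\label{eq:neg}
\end{equation}

\textbf{Particles that are never reset - }
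By Eq.~(\ref{eq:Pi}), the mean of $\psi$ in the state $P_i*G_T$ is a positive multiple of
\begin{equation}
J=\int_{-h-H}^\infty e^{\omega t}\,\varphi(y_1+t)\,dt.
\end{equation}
We show that $J\ge0$ for large $T$. Let $g_0=K'(y_1)>0$ be the value of $g$ at $t=0$. The function $W=\sqrt y\,K$ solves $W''=QW$ with $Q=1-A/y^2$, and it is positive for $t>0$. This has two consequences.

First, $y_1/\nu\to1$ as $T\to\infty$, so $Q\to0$ uniformly on bounded intervals of $t$. It follows that $g/g_0\to1$ uniformly on such intervals.

Second, $g$ decreases for $t>0$. Indeed, $W$ is concave on $[y_1,\sqrt A]$ and vanishes at $y_1$, so $W/t$ decreases there. Beyond $\sqrt A$, $W$ is convex and tends to zero, so it decreases as well.

Together these give $g^2\le[1+o(1)]g_0^2$ for all $t\ge-h$. The integrand of $J$ is negative only for $-h<t<\ell$. Let $J_-$ be the modulus of the contribution of this interval.

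\emph{Expansion, $\omega<0$.} Using $|(t+h)(t-\ell)|\le(t+h)(\ell+h)$, we find
\begin{equation}
J_-\le[1+o(1)]\,g_0^2\,\ell\,e^{-\omega h}/\omega^2.
\end{equation}
The interval $[-h-H,-h]$ contributes at least $[1-o(1)]g_0^2\ell e^{-\omega h}H^2/2$. Since $H^2/2=2/\omega^2$, we have $J>0$ for large $T$.

\emph{Compression, $\omega>0$.} Now $J_-\le2g_0^2(\ell+h)^3e^{\omega\ell}$ for large $T$. For $0\le t\le3\ell$, the inequality $A>y_1^2$ gives
\begin{equation}
Q\le1-(1+3/h)^{-2}\le6/h=\sigma^2,\qquad\sigma=\omega/8.
\end{equation}
So $W''\le\sigma^2W$ on this interval. The maximum principle on $1\le t\le3\ell$ yields
\begin{equation}
W(y_1+t)\ge W(y_1+1)\,\frac{\sinh\sigma(3\ell-t)}{\sinh\sigma(3\ell-1)}.
\end{equation}
For $2\ell\le t\le2\ell+1$, this gives $\varphi\ge c\,g_0^2e^{-2\sigma t}$, with $c>0$ independent of $T$. That interval contributes at least $c\,g_0^2e^{3\omega\ell/2}$ to $J$, which exceeds $J_-$ for large $T$.

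\textbf{Conclusion - }
Since $u\ge0$ on $[0,T]$ and $J\ge0$, the mean of $\psi$ is nonnegative in every state (\ref{eq:class}). As $|\psi|\le1$, Eq.~(\ref{eq:neg}) gives $2\varepsilon\ge\pi^2/(2\cosh\pi\nu)$. This is Eq.~(\ref{eq:lower}).

\section{Kullback-Leibler divergence}
\label{app:KL}

\textbf{Poissonian resetting - }
Let $B=[T,T+1]$, so that $P_f(B)$ is of order $e^{-T}$. For an even density $P$,
\begin{equation}
\frac{(P*G_T)(x)}{G_T(x)}=\int P(x')\cosh\Big(\frac{xx'}{2T}\Big)e^{-x'^2/4T}dx'.
\end{equation}
As $T\to\infty$, uniformly for $x\in B$, this ratio tends to $4/3$ for $P=P_f$. For $P=P_i$ it tends to $r/(r-1/4)\ne4/3$ if $r>1/4$, and to infinity otherwise. On $B$, $G_T$ is of order $T^{-1/2}e^{-T/4}$. By Eq.~(\ref{eq:poisson}), $\Delta=|\rho_T(B)-P_f(B)|$ is therefore at least $cT^{-1/2}e^{-5T/4}$. The divergence dominates the squared Hellinger distance, so
\begin{align}
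\KL&\ge\Big(\sqrt{\rho_T(B)}-\sqrt{P_f(B)}\Big)^2\nonumber\\
&\ge\tfrac16\min\{\Delta,\;\Delta^2/P_f(B)\}.
\end{align}
This proves Eq.~(\ref{eq:KLP}).

\textbf{Single reset - }
We first bound the weights, which can be written $w_j=\pi^2y_jL(y_j)^2/\cosh\pi\nu$. By Eqs.~(\ref{eq:ode}) and (\ref{eq:small}), the quantity $(yL')^2+(\nu^2-y^2)L^2$ decreases from the value $\nu\sinh(\pi\nu)/\pi$ at $y=0$. Hence $w_j\le\pi\nu y_j/(\nu^2-y_j^2)$. By Eq.~(\ref{eq:nulower}), this is at most $\pi y_j$ for large $T$. Sturm comparison in Eq.~(\ref{eq:ode}) gives $y_{j+1}\le e^{-\pi/\nu}y_j$, so $y_j\le\nu(y_j-y_{j+1})$ for $\nu\ge2$. For $s\ge0$ it follows that
\begin{equation}
\sum_j2w_je^{-sa_j}\le\pi\nu\int_0^Te^{-sa}da.
\label{eq:wsum}
\end{equation}

Now let $F(z)=\sum_j2w_je^{-za_j}-1/z$. The Fourier transform of $f-P_f$ is $F(1+k^2)$. By Eq.~(\ref{eq:wsum}), the analytic function $zF(z)/(1+z)$ is bounded by $C\nu^2$ for $\re z\ge0$. By Eq.~(\ref{eq:E1}), it is bounded by $C\nu^2e^{-\pi\nu}$ on the slit $[1,\infty)$. The harmonic measure of this slit in the right half-plane is $2\theta(z)/\pi$, where
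\begin{equation}
\theta(z)=\re\arcsin z=\arcsin\frac{|z+1|-|z-1|}{2}.
\end{equation}
The two-constants theorem thus gives
\begin{equation}
\Big|\frac{zF(z)}{1+z}\Big|\le C\nu^2e^{-2\nu\theta(z)}.
\label{eq:two}
\end{equation}

Set $z_k=1+(k+i/2)^2$. We use $\KL\le\int(\rho_T-P_f)^2/P_f$, the evenness of $f$, and Plancherel's formula:
\begin{align}
M^2\KL&\le\int\frac{(f-P_f)^2}{P_f}dx\le4\int(f-P_f)^2e^xdx\nonumber\\
&=\frac2\pi\int|F(z_k)|^2dk.
\end{align}
We have $|z_k-1|=k^2+1/4$ and $|z_k+1|\ge k^2+7/4$, so $\theta(z_k)\ge\theta_0$. Also $\theta(z_k)\to\pi/2$ as $|k|\to\infty$. Fix $k_0$ such that $\theta(z_k)\ge3\theta_0/2$ for $|k|\ge k_0$.

For $|k|\le k_0$, Eq.~(\ref{eq:two}) gives $|F|^2\le C\nu^4e^{-4\nu\theta_0}$. For $|k|>k_0$, we bound $|F|^{4/3}$ by Eq.~(\ref{eq:two}), and $|F|^{2/3}$ by the estimate $|F(z_k)|\le C\nu/(1+k^2)$ from Eq.~(\ref{eq:wsum}). The result is the same bound multiplied by the integrable factor $(1+k^2)^{-2/3}$. Since $M\to1$, $2\nu>T$ and $\nu=O(T)$, Eq.~(\ref{eq:KLB}) follows.

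\section{Smoothing and entropy production}
\label{app:thermo}

Draw $a_j$ as before. Independently, draw $U$ uniformly on $[0,1]$, and $X$ from the exponential law of mean $1$. Use the age $X$ if $X<U$, and the age $a_j+U$ otherwise. There is still exactly one reset, and the largest age grows by $1$.

The new final state is the image of the old one under Poissonian SR of random duration $U$. This Markov map preserves $P_f$, so neither $\varepsilon$ nor $\KL$ increases. Each of the two cases contributes at most $1$ to the density of the age.

Let $T$ now denote the total duration. Let $n(t)\le2$ be the density of the reset time, and let $N(t)=\int_t^Tn\,dt'$. A particle that has not yet been reset has the distribution $\phi_t=P_i*G_t$. Therefore
\begin{equation}
\rho_t=N(t)\phi_t+\int_0^tn(t')\,G_{t-t'}\,dt'.
\end{equation}
This gives $\rho_t\ge N\phi_t$. Since $n\le2$ and $\int n=1$, it also gives
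\begin{equation}
\rho_t(0)\le\frac{\sqrt r}{2}+2\int_0^{1/2}G_a(0)\,da\le1+\frac{\sqrt r}{2}.
\end{equation}

A reset from $x$ changes the stochastic entropy by $\ln[\rho_t(x)/\rho_t(0)]$ \cite{fuchs,gkr}. Averaging over resets,
\begin{align}
-\Delta S_{\rm rst}&=\int_0^Tn(t)\int\phi_t(x)\ln\frac{\rho_t(0)}{\rho_t(x)}\,dx\,dt\nonumber\\
&\le\ln\Big(1+\frac{\sqrt r}{2}\Big)+1+\frac12\ln\Big[4\pi e\Big(T+\frac1r\Big)\Big].
\end{align}
Here we used $-\int n\ln N\,dt=1$, and we bounded the entropy of $\phi_t$ by that of a Gaussian with the same variance $2t+2/r$.

The final state has $\langle x^2\rangle\le2T$ and an exponentially small error. Splitting the average at $|x|=T$ gives $\langle|x|\rangle\le3+2T\varepsilon$. Its entropy is at most $\ln(2e\langle|x|\rangle)$, so $\Delta S_{\rm sys}$ is bounded above uniformly in $T$. This proves Eq.~(\ref{eq:cost}).

For Poissonian SR, by contrast, $-\dot S_{\rm rst}=\int\rho_t\ln[\rho_t(0)/\rho_t]\,dx$ tends to $\int|x|P_f\,dx=1$. Hence $\Delta S_{\rm tot}/T\to1$.

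\end{document}
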